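\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}

\title{Longitudinal spectral weight and instabilities of holographic superfluids in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three longitudinal modes are known in holographic superfluids with a semi-locally critical IR, and over much of the parameter space they carry no low energy spectral weight. We give a gauge invariant formulation of the longitudinal channel and find that there are four. The new mode belongs to the phase of the condensate. Its exponent depends only on the wavevector, the metric exponent $\eta$ and the number $d$ of spatial dimensions. It produces a smeared Fermi surface in the order parameter correlator for every $0<\eta<4/d$. We also obtain the other three exponents, the edges of the Fermi shell and the threshold of the finite wavevector instability in closed form for all $d\ge2$. Beyond this threshold we show that the full geometry, with reflecting boundary conditions, has exponentially growing perturbations.
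\end{abstract}

\section{Introduction}

In a weakly coupled metal, Pauli exclusion places gapless excitations at nonzero momentum, and conventional pairing removes them. At strong coupling there need not be any quasiparticles. One can still ask where in momentum space the gapless excitations lie, by computing the low energy spectral weight of an operator $\mathcal O$,
\begin{equation}
\sigma_{\mathcal O}(k)=\lim_{\omega\to0}\frac{\mathrm{Im}\,G^R_{\mathcal{OO}}(\omega,k)}{\omega}.
\end{equation}

In holography this quantity is controlled by the near horizon geometry. It is exponentially suppressed when the dynamical exponent $z$ is finite \cite{HS}. The semi-local geometries \cite{ILM}, which have $z=\infty$ and are labelled by an exponent $\eta$, behave differently. Their spectral functions scale as $\omega^{2\nu(k)}$, so $\sigma$ diverges wherever $\nu(k)<1/2$. If this happens in a ball of momenta one speaks of a smeared Fermi surface, and if it happens in an annulus, of a Fermi shell. Einstein-Maxwell-dilaton theory with $d=2$ boundary spatial dimensions has a transverse Fermi surface for $0<\eta<2$, and no longitudinal weight \cite{AHMR}.

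Gout\'eraux and Martin \cite{GM} asked whether this survives in a holographic superfluid \cite{Gubser,HHH} whose charge is carried entirely by the condensate. They found that the transverse Fermi surface does. They were unable to write the longitudinal equations in gauge invariant variables, and read off three exponents $\nu_0,\nu_\pm$ from power law solutions at $\omega=0$. Depending on the parameters, these give a Fermi shell, no weight at all, or a complex exponent that suggests an instability. Martin and Monga \cite{MM} treated $d=3$, as well as the massless vector in general $d$, and left the superfluid in general $d$ open. Martin \cite{Martin} added momentum relaxation, again with three longitudinal exponents.

Three is the right number for a massless vector, but a massive vector has one more polarization. At $\omega=0$ the extra mode sits in the fields that are odd under time reversal, such as $\delta A_x$ and $\delta g_{tx}$. These decouple from the others, and in \cite{Martin} they are set to zero for that reason.

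Our main result is that this mode has the exponent
\begin{equation}\label{main}
\nu_\theta=\sqrt{k^2+\tfrac14(1-m)^2}\,,\qquad m=\frac{d\eta}{2},
\end{equation}
and governs the correlator of the phase of the order parameter. That correlator has a smeared Fermi surface of radius $k_\theta=\frac12\sqrt{m(2-m)}$ whenever $0<m<2$. For $d=2$ there is therefore longitudinal spectral weight throughout the stable region in which there is transverse weight, including the part where none was found in \cite{GM}. We also determine $\nu_0$ and $\nu_\pm$ for all $d\geq2$, find exactly when $\nu_-$ becomes imaginary, and show that the full geometry is then dynamically unstable.

These results rest on a reduction of the longitudinal channel to four gauge invariant canonical pairs, valid on any static planar superfluid background. Master equations were known for a massless vector \cite{KI,JRR}, and a quadratic action for holographic superconductors was used near the critical temperature in \cite{KS}. We follow Moncrief's Hamiltonian method \cite{Moncrief}, in a planar version of Bartnik's gauge \cite{Bartnik}. The splitting of the energy by time reversal, and its use to prove growth, are taken from the work of Prabhu and Wald on vacuum black holes \cite{PW}.

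Section \ref{sec:bg} describes the backgrounds. Section \ref{sec:sw} computes the exponents and the spectral weight, and Section \ref{sec:inst} treats the instability. The reduction is carried out in the appendices.

\section{Einstein-Maxwell-dilaton with massive vector in $d+2$ dimensions}\label{sec:bg}

We study the action
\begin{equation}\label{action}
S=\int d^{d+2}x\sqrt{-g}\left[R-\frac12(\partial\phi)^2-\frac14Z(\phi)F^2-\frac12W(\phi)A^2-V(\phi)\right]
\end{equation}
with $d\ge2$ and $Z,W>0$. It describes a charged scalar of modulus $\phi$ in unitary gauge, where the phase $\theta$ is absorbed into $A$. The backgrounds are
\begin{equation}\label{ansatz}
ds^2=C(r)\left[v(r)^2(-dt^2+dr^2)+dx^2+d\vec y^{\,2}\right],\qquad A_t=A(r),\qquad \phi=\phi(r),
\end{equation}
with the horizon at $r=\infty$. We write
\begin{equation}
N=v\sqrt C,\qquad \Omega=C^{d/2},\qquad H=\frac{\Omega'}{\Omega},\qquad L=\frac{v'}{v},\qquad E=-\frac{\Omega ZA'}{N^2}.
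\end{equation}
Here $E$ is the electric flux. Appendix \ref{app:bg} shows that $H<0$, $L<0$ and $AE>0$ everywhere.

In the IR we take $V=V_0e^{\eta\phi/\kappa}$, $Z=e^{-(\eta+2\zeta)\phi/\kappa}$ and $W=W_0e^{-2\zeta\phi/\kappa}$. With the abbreviations
\begin{equation}
m=\frac{d\eta}2,\qquad \ell=1+m,\qquad q=1-\zeta,\qquad n=m+\zeta=\ell-q,
\end{equation}
the semi-local solutions of \cite{GK,G13} read
\begin{equation}\label{eta}
\begin{gathered}
C=r^{-\eta},\qquad v=\frac1r,\qquad \phi=\kappa\log r,\qquad A=\sqrt{2/q}\;r^{-q},\qquad E=\sqrt{2q}\;r^{-n},\\
\kappa^2=m\eta-2\zeta,\qquad V_0=-q-m\ell,\qquad W_0=qn .
\end{gathered}
\end{equation}
The parameter space is
\begin{equation}\label{range}
m>0,\qquad -m<\zeta<\min\left(\frac{m^2}{d},\frac{1-m}{2}\right).
\end{equation}
The bounds on $\zeta$ express, in order, $W_0>0$, $\kappa^2>0$ and the existence of an irrelevant deformation. The last is equivalent to $2q>\ell$, and we recover it in Section \ref{sec:even}. For $d=2$ and $d=3$ these are the ranges of \cite{GM} and \cite{MM}.

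By a \emph{full geometry} we mean an asymptotically AdS solution that approaches \eqref{eta} as $r\to\infty$. The relative corrections, and their $r\partial_r$ derivatives, are required to decay as a power of $r$.

\section{Computation of the spectral weight}\label{sec:sw}

Longitudinal perturbations are invariant under rotations and reflections of $\vec y$. We take components with one $x$ index proportional to $\sin kx$ and the others proportional to $\cos kx$, with $k>0$.

The background is invariant under time reversal, meaning $t\to-t$ combined with $A\to-A$. The spatial metric $h_{ij}$, the scalar $\phi$ and the electric field $E^i$ are even. Their canonical conjugates $\pi^{ij}$, $\pi_\phi$ and $-A_i$ are odd. Below, ``even'' and ``odd'' always refer to this symmetry.

\subsection{Gauge invariant variables}\label{sec:gi}

We summarize the reduction derived in Appendices \ref{app:con} and \ref{app:master}. Spatial diffeomorphisms are fixed completely by
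\begin{equation}\label{gauge}
h_{ij}dx^idx^j=N^2(1+a)^2dr^2+C\left[(dx+s\,dr)^2+d\vec y^{\,2}\right].
\end{equation}
Set $f=\delta\phi$, $e_r=\delta E^r$, $e_x=\delta E^x$ and
\begin{equation}\label{psi}
\psi=2\Omega(Ha+ks)-\Omega\phi'f+Ae_r .
\end{equation}
The Hamiltonian constraint becomes
\begin{equation}\label{ham}
2\Omega\Delta\,a=-\psi'-kAe_x+L(\psi+\Omega\phi'f-Ae_r),\qquad \Delta=k^2v^2+HL>0 .
\end{equation}
These two relations determine $a$ and $s$ in terms of the unconstrained even fields $Q=(\psi,f,e_r,e_x)$. The odd data reduce to their conjugates $P=(\tau,P_f,P_r,P_x)$.

The quadratic Hamiltonian is $\KK+\UU$, with $\KK=\frac12\langle P,\hat KP\rangle$ and $\UU=\frac12\langle Q,\hat UQ\rangle$, where the pairing is $\int dr$. The linearized field equations are
\begin{equation}\label{evol}
\dot Q=\hat KP,\qquad \dot P=-\hat UQ .
\end{equation}
The potential energy $\UU$ is given by \eqref{Uexact}. The kinetic energy is a sum of squares,
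\begin{equation}\label{K}
\KK=\int dr\left[\frac{d\,\Sigma^2}{(d-1)\Omega}+\frac{P_f^2}{2\Omega}+\frac{\Omega W}{2}\left(P_r^2+v^2P_x^2\right)+\frac{\Omega Z}{2C}F_{xr}^2\right],
\end{equation}
where
\begin{equation}\label{Sigma}
\begin{gathered}
F_{xr}=P_x'+k(P_r+A\tau),\qquad \Xi=2\Omega\Delta\tau-\phi'P_f-E'P_r,\\
\Sigma=-\frac{EF_{xr}+E'P_x}{2k}-\frac{\Xi}{2H}.
\end{gathered}
\end{equation}
It vanishes only for $P=0$.

We do not specify the UV couplings. We assume that the source-free boundary conditions are \emph{reflecting}: $\hat K$ and $\hat U$ are symmetric on the allowed fields, and \eqref{K} acquires no boundary term.

The fields $\tau,P_f,P_r,e_x$ can be eliminated algebraically. This leaves four coupled wave equations for $(\psi,f,e_r,P_x)$. On the geometry \eqref{eta}, a rescaled vector $X$ of these fields obeys, at frequency $\omega$,
\begin{equation}\label{master}
\left[\nabla^2+\omega^2-\frac{i\omega\mathsf B}{r}-\frac{\mathsf M}{r^2}\right]X=0,\qquad \nabla=\partial_r+\frac{\mathsf R}{r}.
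\end{equation}
The $4\times4$ matrices are real and constant. $\mathsf M$ is symmetric, while $\mathsf B$ and $\mathsf R$ are antisymmetric. Only $\mathsf B$ connects the three even components with the odd one.

At $\omega=0$ the system therefore splits into $\hat KP=0$, with two solutions, and $\hat UQ=0$, with six. Each block is self-adjoint, so its solutions come in pairs $X\sim r^{1/2\pm\nu}$. The exponent $\nu$ is half the difference of the two powers, and can be computed in any convenient variable.

\subsection{Odd channel}\label{sec:odd}

A solution of $\hat KP=0$ is a stationary perturbation of the form
\begin{equation}
ds^2=-N^2(dt+\mathfrak a)^2+N^2dr^2+C(dx^2+d\vec y^{\,2}),\qquad A_\mu dx^\mu=A(r)(dt+\mathfrak a)+\mathfrak b,
\end{equation}
where $\mathfrak a$ and $\mathfrak b$ are one-forms on the $(r,x)$ plane. Let $\mathfrak f=\mathfrak a_x'-\partial_x\mathfrak a_r$ and $\mathfrak g=\mathfrak b_x'-\partial_x\mathfrak b_r$. Kaluza-Klein reduction of \eqref{action} along $t$ gives the quadratic Lagrangian
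\begin{equation}
\frac{\Omega}{2C}\left[N^2\mathfrak f^2-Z(\mathfrak g+A\mathfrak f)^2\right]-\frac{\Omega W}{2}\left(\mathfrak b_r^2+v^2\mathfrak b_x^2\right).
\end{equation}
Define $j=\Omega Z(\mathfrak g+A\mathfrak f)/C$. Varying $\mathfrak a$ shows that $\Omega v^2\mathfrak f-Aj$ is constant, and hence zero since $k\neq0$. Varying $\mathfrak b$ gives
\begin{equation}
j'=\Omega Wv^2\,\mathfrak b_x,\qquad \partial_xj=-\Omega W\,\mathfrak b_r .
\end{equation}
In particular, $j=0$ only for pure gauge perturbations. Equating the two resulting expressions for $\mathfrak g$, we obtain
\begin{equation}\label{jeq}
\left(\frac{j'}{\Omega Wv^2}\right)'-\frac{k^2j}{\Omega W}=\left(\frac CZ-\frac{A^2}{v^2}\right)\frac j\Omega .
\end{equation}

At zero temperature, Appendix \ref{app:bg} gives $E'=-\Omega WA$ and $2\Omega L=-AE$. These relations imply that $j=E$ solves \eqref{jeq} when $k=0$. The substitution $j=E\chi$ therefore removes the right-hand side, throughout the full geometry:
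\begin{equation}\label{chieq}
(\mathcal W\chi')'=k^2v^2\,\mathcal W\chi,\qquad \mathcal W=\frac{E^2}{\Omega Wv^2}=\frac{2LE}{E'}\,\frac{\Omega}{v^2}.
\end{equation}
On \eqref{eta} the factor $2LE/E'=2/n$ is constant, so $\mathcal W\propto r^{2-m}$. The solutions are
\begin{equation}\label{nutheta}
\chi=r^{(m-1)/2\pm\nu_\theta},\qquad \nu_\theta^2=k^2+\frac{(1-m)^2}{4}.
\end{equation}
This proves \eqref{main}. The matter fields enter \eqref{chieq} only through a factor that cancels, which is why $\nu_\theta$ does not depend on $\zeta$.

\subsection{Even channel}\label{sec:even}

A solution of $\hat UQ=0$ is a static, purely electric perturbation. For such configurations let $\mathcal E=-ZF^2/4$ and $\mathcal M=-WA_\mu A^\mu/2$. The $yy$ and $tt$ Einstein equations, the scalar equation and the vector equation are
\begin{align}
\Box\log\sqrt{g_{yy}}&=-(V+\mathcal E)/d,\label{s1}\\
\Box\log\sqrt{-g_{tt}/g_{yy}}&=\mathcal E+\mathcal M,\label{s2}\\
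\kappa\,\Box\phi&=\eta(V+\mathcal E)+2\zeta(\mathcal E+\mathcal M),\label{s3}\\
\Box\log A_t+\partial\log A_t\cdot\partial\log(-ZA_t/g_{tt})&=W/Z.\label{s4}
\end{align}
On the background \eqref{eta} we have $\mathcal E=qr^\eta$, $\mathcal M=nr^\eta$ and $\Box=r^\eta\Lambda$, where
\begin{equation}
\Lambda=D(D-\ell)-k^2,\qquad D=r\partial_r .
\end{equation}
On $r^{\ell/2\pm\nu}$ the operator $\Lambda$ has eigenvalue $\nu^2-\ell^2/4-k^2$. We work in the gauge \eqref{gauge} and write $\lambda=\delta N/N$ for the lapse perturbation and $w=\delta A_t/A$.

By \eqref{s1}--\eqref{s3}, the combination
\begin{equation}
\Phi=\kappa\phi+2m\log\sqrt{g_{yy}}-2\zeta\log\sqrt{-g_{tt}/g_{yy}}
\end{equation}
obeys $\Box\Phi=0$. It vanishes on the background, so $\delta\Phi=\kappa f-2\zeta\lambda$ satisfies
\begin{equation}\label{free}
\Lambda\,\delta\Phi=0 .
\end{equation}

Consider next the solutions with $\delta\Phi=0$, and define
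\begin{equation}
p=\frac{2\zeta\eta}{\kappa^2}=\frac{2m\zeta}{m^2-d\zeta},\qquad Y=q\lambda-w,\qquad M=2Y+\ell p\lambda .
\end{equation}
Then $\delta V/V=p\lambda$, $\delta W/W=(2\zeta-mp)\lambda$ and $\delta Z/Z=(2\zeta-\ell p)\lambda$. It follows that
\begin{equation}\label{eps}
\frac{\delta\mathcal M}{\mathcal M}=p\lambda-M,\qquad \varepsilon\equiv\frac{\delta\mathcal E}{\mathcal E}=-M-2a-\frac2qDw .
\end{equation}
The Einstein equation with one index along $x$ and one normal to the surfaces of constant $r$ reads $\lambda-D\lambda-\ell a=\frac12\kappa f+w$. Thus
\begin{equation}\label{codazzi}
\ell a=Y-D\lambda .
\end{equation}
Finally, define $b$ by $\Box\log r=r^\eta(-\ell+b)$ in the perturbed metric. Equations \eqref{s1}, \eqref{s2} and \eqref{s4} linearize to
\begin{align}
mb&=V_0\,p\lambda+q\varepsilon,\label{l1}\\
\Lambda\lambda-b&=q\varepsilon+n(p\lambda-M),\label{l2}\\
\Lambda w-qb+q(2q+\ell p)D\lambda+2q^2a&=qnp\lambda .\label{l3}
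\end{align}
The first two give $\Lambda\lambda=(\ell q/m)(\varepsilon-p\lambda)-nM$. In $q\times$\eqref{l2}$\,-\,$\eqref{l3}, the quantity $b$ cancels. Inserting \eqref{eps} and \eqref{codazzi} in these two combinations, we find
\begin{equation}\label{two}
\begin{split}
\Lambda\lambda&=-\left(\ell+\frac{2q}m\right)M-2qD\lambda+\frac{2\ell}{m}DY,\\
\Lambda Y&=q(D-\ell)M .
\end{split}
\end{equation}
Using $D(D-\ell)=\Lambda+k^2$, the determinant of this system for $(\lambda,Y)$ is $\Lambda^2-\alpha\Lambda-\beta k^2$, with
\begin{equation}\label{ab}
\alpha=(2q-\ell)(2q+\ell p),\qquad \beta=2q\left(2q+\frac{\ell^2p}{m}\right).
\end{equation}

We have used only some of the field equations, but no spurious roots arise. If $\delta\Phi=\lambda=Y=0$, then $f=w=a=0$, and Gauss's law gives $s=0$. The six solutions of $\hat UQ=0$ are therefore distinguished by $(\delta\Phi,\lambda,Y)$. Equations \eqref{free} and \eqref{two} have only two and four solutions respectively, so all of them occur. The even exponents are
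\begin{equation}\label{nueven}
\nu_0^2=\frac{\ell^2}{4}+k^2,\qquad
\nu_\pm^2=\frac{\ell^2}{4}+k^2+\frac\alpha2\pm\sqrt{\frac{\alpha^2}{4}+\beta k^2}\,.
\end{equation}
For $d=2$ these are the three exponents of \cite{GM}. For $\zeta=-m$ they reproduce the massless vector result of \cite{MM}.

We will need the minimum of $\nu_-$. For $\zeta\ge0$ we have $p\geq0$, so $\beta$ and $2q+\ell p$ are positive. For $\zeta<0$ the same holds, because
\begin{equation}
\beta=4q\,\frac{n^2-(d-1)q\zeta}{m^2-d\zeta}>0,\qquad 2q+\ell p>\frac{\beta}{2q}.
\end{equation}
Hence $\alpha>0$ exactly when $2q>\ell$. At $k=0$ this is the condition for $D(D-\ell)=\alpha$ to have a negative root, which is the irrelevant deformation required in \eqref{range}. It also follows that $\nu_-^2<\nu_0^2<\nu_+^2$.

Let $\varrho=\sqrt{\alpha^2/4+\beta k^2}\geq\alpha/2$. Then
\begin{equation}\label{square}
\nu_-^2=\frac{(\varrho-\beta/2)^2}{\beta}+\frac{\ell^2\beta-(\beta-\alpha)^2}{4\beta}.
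\end{equation}
If $\beta\le\alpha$, then $\nu_-$ increases with $k$ from its initial value $\ell/2$. If $\beta>\alpha$, the last term of \eqref{square} is the minimum of $\nu_-^2$. From \eqref{ab},
\begin{align}
\beta-\alpha&=\ell\left[2q+p\left(\ell+\frac{2q}{m}\right)\right],\label{id1}\\
(\beta-\alpha)^2-\ell^2\beta&=\ell^2p\left[p\left(\ell+\frac{2q}m\right)^2+\frac{2q}{m}\left(4q+m^2-1\right)\right].\label{id2}
\end{align}
For $\zeta>0$ both expressions are positive, since $p>0$ and $4q>2\ell>1$. For $\zeta<0$ and $\beta>\alpha$, equation \eqref{id1} gives $|p|(\ell+2q/m)<2q$. The bracket in \eqref{id2} then exceeds $(2q/m)(2q-\ell)>0$, so \eqref{id2} is negative. In every dimension, therefore,
\begin{equation}\label{threshold}
\begin{cases}
\nu_-^2>0\ \text{ for all } k, & \zeta<0,\\
\nu_-^2<0\ \text{ on an interval of } k, & \zeta>0.
\end{cases}
\end{equation}
At $\zeta=0$ the two channels are related by $\nu_\pm=|\nu_\theta\pm1|$. The interval thus opens at $k^2=(1+m)(3-m)/4$.

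\subsection{Low energy spectral weight}\label{sec:match}

Take $k$ with $\nu_-^2>0$, which for $\zeta<0$ is no restriction, and let $\omega>0$. We do not need to decouple \eqref{master}. It suffices to use the flux $\mathcal F=\mathrm{Im}(X^\dagger\nabla X)$, which is independent of $r$ because $i\mathsf B$ and $\mathsf M$ are Hermitian.

The standard expansion at an irregular singular point \cite{Wasow} gives four ingoing solutions,
\begin{equation}
X=e^{i\omega r}\left[1+O(1/r)\right]r^{\mathsf B/2-\mathsf R}X_\infty,\qquad X_\infty\in\mathbb C^4 .
\end{equation}
The matrix $r^{\mathsf B/2-\mathsf R}$ is orthogonal. Hence $\mathcal F=\omega|X_\infty|^2$ is strictly positive on every nonzero ingoing solution.

At small $\omega r$ the solutions are Frobenius series, and we write
\begin{equation}
X=\sum_i\left[c_i\,r^{1/2-\nu_i}(x_i^-+\dots)+\tilde c_i\,r^{1/2+\nu_i}(x_i^++\dots)\right],\qquad i\in\{-,0,+,\theta\}.
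\end{equation}
We assume for simplicity that no two of the eight powers differ by an integer, since logarithms may otherwise appear. If all the $c_i$ vanish, then $\mathcal F=0$, as one sees by taking $r\to0$. The $c_i$ are therefore coordinates on the space of ingoing solutions. Since \eqref{master} depends on $\omega$ only through $\omega r$,
\begin{equation}\label{flux}
\tilde c_i=\sum_j\mathsf G_{ij}\,\omega^{\nu_i+\nu_j}c_j,\qquad
\mathcal F=\sum_{i,j}\bar c_i\,\mathsf T_{ij}\,c_j\,\omega^{\nu_i+\nu_j}.
\end{equation}
Here $\mathsf G$ and $\mathsf T$ are independent of $\omega$, and $\mathsf T$ is positive definite. In particular, different modes cannot cancel in the flux.

We pass to the boundary by the usual matching procedure \cite{FLMV,DH}. Up to a positive constant, $\mathrm{Im}\,G^R$ is the flux of the ingoing solution with unit source. As $\omega\to0$ the $\tilde c_i$ vanish, and the $c_i$ tend to those of the static solution that has the same source and decays in the IR. As usual, we exclude any $k$ at which the full geometry has a source-free static mode, where the static correlator would have a pole.

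For $k\ne0$ the boundary values of $\delta A_x$ and $\delta g_{tx}$ can be gauged away. Three even sources remain: the chemical potential, one component of the metric, and the source for the amplitude of the order parameter. There is one odd source. It couples to the imaginary part of the order parameter, that is, to its phase $\theta$.

A static source excites only its own channel. The $c_i$ of the other channel are generated by terms linear in $\omega$ or by the $\tilde c_i$ in \eqref{flux}. They are therefore $O(\omega)+O(\omega^{\nu_\theta+\nu_-})$.

Consider the odd source. Equation \eqref{chieq} has a unique solution, up to scale, that decays in the IR, and it has $c_\theta\neq0$. Its source cannot vanish, since it would then be an allowed field with $\hat KP=0$ and hence $\KK=0$. So the phase always couples to the new mode. From \eqref{flux},
\begin{equation}\label{Gtheta}
\mathrm{Im}\,G^R_{\theta\theta}(\omega,k)\propto\omega^{2\nu_\theta}\qquad\text{if }\nu_\theta<1+\nu_-,
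\end{equation}
with a strictly positive coefficient. Otherwise $\mathrm{Im}\,G^R_{\theta\theta}=O(\omega^{2+2\nu_-})$. For $0<m<2$, that is for $0<\eta<4/d$, we conclude that
\begin{equation}\label{sea}
\sigma_\theta(k)=\begin{cases}\infty, & 0<k<k_\theta,\\ 0, & k>k_\theta,\end{cases}
\qquad k_\theta=\frac12\sqrt{m(2-m)} .
\end{equation}
For $m\geq2$ it vanishes at every $k>0$. The limit is taken at fixed $k$, so this weight is distinct from the superfluid sound pole.

For an even source the new mode is subleading. Indeed $(\nu_\theta+1)^2-\nu_0^2=2\nu_\theta+1-m>0$, so $\nu_-<1+\nu_\theta$. The map from even sources to $(c_-,c_0,c_+)$ is invertible. A generic even operator therefore has $\mathrm{Im}\,G^R\propto\omega^{2\nu_-}$, which justifies the scaling argument of \cite{GM} for these operators. By \eqref{square}, they have a Fermi shell if and only if
\begin{equation}
\beta-\alpha>\sqrt{(\ell^2-1)\beta},
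\end{equation}
and its edges are
\begin{equation}\label{shell}
k_\pm^2=\frac12\left[\beta-\alpha\pm\sqrt{(\beta-\alpha)^2-(\ell^2-1)\beta}\,\right]-\frac{\ell^2-1}{4}.
\end{equation}
For $\zeta>0$, replacing $\ell^2-1$ by $\ell^2$ in \eqref{shell} gives the ends of the interval in \eqref{threshold}.

As an example, take $d=2$, $\eta=1$ and $\zeta=-1/2$. Then $\alpha=2$, $\beta=3$ and $\nu_-^2\ge11/12$, so the three previously known modes carry no low energy weight. The fourth has $\nu_\theta=k$, and $\sigma_\theta$ diverges for $k<1/2$.

\section{Spatially modulated instabilities}\label{sec:inst}

An imaginary exponent is a property of the IR solution alone. We now show that it implies exponential growth in the full geometry. The idea of placing negative energy data deep in the throat was used for extremal rotating black holes in \cite{HI}.

On \eqref{eta}, set $u=\log r$ and
\begin{equation}
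Q=r^{\ell/2}\left(r^{-\ell}\hat Q_1,\ \hat Q_2,\ r^{-n}\hat Q_3,\ r^{-n-1}\hat Q_4\right).
\end{equation}
Then $\UU$ is an integral over $u$ with constant coefficients. On $\hat Q\propto e^{i\rho u}$ it acts as a Hermitian matrix $\mathsf U(\rho)$. By Appendix \ref{app:master}, $\mathsf U(\rho)$ is positive definite at large real $\rho$ and its determinant has degree six. The roots are given by \eqref{nueven}, so
\begin{equation}\label{det}
\det\mathsf U(\rho)\propto(\rho^2+\nu_0^2)(\rho^2+\nu_+^2)(\rho^2+\nu_-^2),
\end{equation}
with a positive constant of proportionality.

If $\zeta<0$, the determinant never vanishes for real $\rho$, so $\mathsf U(\rho)$ is always positive definite. Every compactly supported longitudinal perturbation of \eqref{eta} then has positive energy $\KK+\UU$.

Now let $\zeta>0$, and choose $k$ with $\nu_-^2<0$. By \eqref{det}, the real symmetric matrix $\mathsf U(0)$ has an eigenvector $\hat Q_0$ with negative eigenvalue. Take $\hat Q=\hat Q_0\,\vartheta(u/u_0)$, where $\vartheta$ is a smooth bump function. Derivative terms are suppressed by $1/u_0$, so $\UU<0$ for large $u_0$. This value is unchanged by translations in $u$, and the coefficients of the full geometry converge to those of \eqref{eta} as $u\to\infty$. The full geometry therefore admits infinitely many configurations with disjoint compact supports and $\UU<0$.

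We next arrange that $Q$ lies in the range of $\hat K$. Given a compactly supported $Q$, the equation $\hat KP=Q$ reduces to a self-adjoint second order equation for $P_x$. It has a compactly supported solution exactly when $Q$ is orthogonal to the two solutions of $\hat KP=0$. Some nonzero combination of three of our configurations meets these two conditions, and it still has negative energy. We thus have a smooth, compactly supported $P_*$ with
\begin{equation}
\Gamma^2\equiv-\frac{\UU(\hat KP_*)}{\KK(P_*)}>0,
\end{equation}
and we take $\Gamma>0$.

The last step is a virial argument of the kind used in \cite{LMP,PW}. Evolve \eqref{evol} from $Q=\hat KP_*$ and $P=\Gamma P_*$. The conserved energy $\KK+\UU$ is zero. Signals travel at unit speed in $r$, so there are no boundary terms at the horizon. Define
\begin{equation}
\Pi(t)=P_*+\int_0^tP\,dt',\qquad I(t)=\KK(\Pi).
\end{equation}
Then $Q=\hat K\Pi$ at all times, and
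\begin{equation}
\dot I=\langle\Pi,\hat KP\rangle,\qquad \ddot I=2\KK(P)-2\UU(Q)=4\KK(P).
\end{equation}
Since $\KK$ is positive, the Cauchy-Schwarz inequality gives $\dot I^2\le4I\,\KK(P)=I\ddot I$. Hence $\dot I/I$ never falls below its initial value $2\Gamma$, and
\begin{equation}\label{growth}
\KK(P(t))\ \ge\ \frac{\dot I^2}{4I}\ \ge\ \Gamma^2I\ \ge\ \KK(P(0))\,e^{2\Gamma t}.
\end{equation}
The left-hand side is gauge invariant. Every full geometry with $\zeta>0$ and reflecting boundary conditions is thus linearly unstable, at each wavevector where $\nu_-^2<0$.

The instability persists at low temperature. Suppose a family of black branes converges to the full geometry as $T\to0$, smoothly on compact intervals of $r$. Three fixed configurations with $\UU<0$ at $T=0$ still have $\UU<0$ at small $T$. The reduction and the positivity of \eqref{K} hold at any temperature, so \eqref{growth} follows as before.

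\section{Discussion}

The longitudinal channel of these superfluids has four modes, with the exponents \eqref{nutheta} and \eqref{nueven}. For $\zeta<0$ the IR geometry has positive longitudinal energy. Even operators may then have a Fermi shell, and the phase of the order parameter has a smeared Fermi surface whenever $0<\eta<4/d$. For $\zeta>0$, which is when $W$ tends to zero in the IR, the homogeneous state is unstable.

Gout\'eraux and Martin asked why the presence of spectral weight seems to follow the geometry more than the matter content \cite{GM}. For the phase, \eqref{chieq} gives a reason. The zero temperature Smarr relation trades the gauge field for metric functions, and on a scaling solution only $\Omega$ and $v$ remain. For $d=2$ the radius $k_\theta$ vanishes at $\eta=2$, as does the radius $k_\star$ of the transverse Fermi surface. The transverse exponent of \cite{GM} satisfies $\nu_\perp^2=k^2+1+\ell^2/4-\sqrt{\ell^2+2qk^2}<\nu_\theta^2$, so $k_\theta<k_\star$.

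Several questions remain. We have assumed a full geometry with reflecting boundary conditions and have not constructed one. We have shown that the coefficient in \eqref{Gtheta} is positive, but have not computed it. Positivity of the energy in the IR for $\zeta<0$ does not exclude an instability supported at intermediate radii. For $\zeta>0$ the endpoint of the instability is still unknown. Finally, the odd fields omitted in the model with momentum relaxation \cite{Martin} should contain additional modes, and the method of Section \ref{sec:odd} could be used to find them.

\appendix

\section{Field Ansatz and equations of motion}\label{app:bg}

For the Ansatz \eqref{ansatz}, the vector equation and the combinations $R^r{}_r-R^t{}_t$ and $R^t{}_t-R^y{}_y$ of the Einstein equations give
\begin{equation}\label{bgeq}
E'=-\Omega WA,\qquad H'-\frac{H^2}{d}-2HL=-\frac12\left(\phi'^2+WA^2\right),\qquad (2\Omega L+AE)'=0 .
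\end{equation}
The product $AE$ vanishes at the horizon, and $(AE)'=-N^2E^2/(\Omega Z)-\Omega WA^2<0$. Hence $AE>0$. Evaluating the last equation of \eqref{bgeq} at the horizon gives the Smarr relation
\begin{equation}
2\Omega L+AE=-4\pi T\,\Omega_{\rm hor}\le0,
\end{equation}
so $L<0$. The middle equation says that $H/(Nv)$ decreases with $r$. It is negative near the AdS boundary, so $H<0$ everywhere.

\section{Constraints and gauge fixing}\label{app:con}

After $A_t$ is eliminated, the Hamiltonian constraint is $\mathcal H_{\rm odd}+\mathcal H_{\rm even}=0$, where the two terms contain the odd and the even data:
\begin{align}
\mathcal H_{\rm odd}&=\frac{\pi^{ij}\pi_{ij}-(\pi^i{}_i)^2/d+\pi_\phi^2/2}{\sqrt h}+\sqrt h\left(\frac Z4F_{ij}F^{ij}+\frac W2A_iA^i\right),\\
\mathcal H_{\rm even}&=\sqrt h\left(-R_h+\frac12h^{ij}\partial_i\phi\,\partial_j\phi+V\right)+\frac1{2\sqrt h}\left(\frac{h_{ij}E^iE^j}{Z}+\frac{(\partial_iE^i)^2}{W}\right).
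\end{align}
The odd data vanish on the background. The forms $\KK$ and $\UU$ are the second order parts of $\int N\mathcal H_{\rm odd}$ and $\int N\mathcal H_{\rm even}$, with $N$ the background lapse. On solutions of the linearized constraints they are gauge invariant \cite{Moncrief,HW}. We drop the common factor that comes from integrating over $x$ and $\vec y$.

\paragraph{Even data.} A spatial diffeomorphism shifts $\log\sqrt{h_{yy}}$ by $H\xi^r/d$ and $\log\sqrt{h_{xx}}$ by $H\xi^r/d+\partial_x\xi^x$. Since $H$ and $k$ are nonzero, the gauge \eqref{gauge} is reached by a unique $\xi^i$.

The surfaces of constant $r$ are flat, with mean curvature $K=(H-\partial_xs)/[N(1+a)]$. The Gauss-Codazzi equations give
\begin{equation}
-\sqrt h\,R_h=2\Omega\left(K'+\frac Hd K\right)+\frac{d-1}{d}\,\frac{\Omega H^2}{N(1+a)}+2\Omega\,\partial_x\left(\frac NC\,\partial_xa-sK\right).
\end{equation}
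Therefore
\begin{equation}\label{split}
N\mathcal H_{\rm even}=\mathfrak U+(2N\Omega K)'+2\Omega\,\partial_x\left(v^2\partial_xa-NsK\right),
\end{equation}
where
\begin{equation}\label{Uexact}
\begin{split}
\mathfrak U={}&\frac{\Omega}{1+a}\left[\frac{d-1}{d}H^2-2(H+L)(H-\partial_xs)+\frac12(\phi'+f'-s\,\partial_xf)^2\right]\\
&+(1+a)N^2\left[\Omega V+\frac{\Omega(\partial_xf)^2}{2C}+\frac{(E+e_r)^2}{2\Omega Z}\right]\\
&+\frac{1}{2\Omega(1+a)}\left[\frac{C\,\big(e_x+s(E+e_r)\big)^2}{Z}+\frac{(E'+e_r'+\partial_xe_x)^2}{W}\right].
\end{split}
\end{equation}
In this formula $V,Z,W$ are evaluated at $\phi+f$. The potential energy $\UU$ is the integral of its second order part.

The background extremizes $\int\mathfrak U$. The first order part of $\mathfrak U$ is thus a total derivative, which can be read off from the differentiated fields:
\begin{equation}
(\Omega\phi'f-Ae_r)'+\partial_x\left[2\Omega(H+L)s-Ae_x\right].
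\end{equation}
Combining this with \eqref{split}, the linearized Hamiltonian constraint is
\begin{equation}\label{lincon}
-\psi'+k\left(2\Omega Ls-2k\Omega v^2a-Ae_x\right)=0,
\end{equation}
with $\psi$ as in \eqref{psi}. Eliminating $s$ gives \eqref{ham}.

\paragraph{Odd data.} Let $\pi_T=\pi^x{}_x+(d-1)\pi^y{}_y$. The momentum constraints are
\begin{equation}\label{mom}
\begin{split}
2k\,\pi^x{}_x&=2(\pi^r{}_x)'-EF_{xr}+E'A_x,\\
\frac{2H}{d}\,\pi_T&=2(\pi^r{}_r)'-2\left(L+\frac Hd\right)\pi^r{}_r+2kv^2\pi^r{}_x-\phi'\pi_\phi+E'A_r ,
\end{split}
\end{equation}
with $F_{xr}=-kA_r-A_x'$. They determine $\pi^x{}_x$ and $\pi^y{}_y$. The symplectic potential of the remaining data is
\begin{equation}\label{symp}
2\pi^r{}_r\,\delta a+2\pi^r{}_x\,\delta s+\pi_\phi\,\delta f-A_r\,\delta e_r-A_x\,\delta e_x .
\end{equation}

Time reparametrizations are generated by \eqref{lincon}, smeared with a function $\xi$. They shift $\pi^r{}_r$ by $-\Omega(H\xi'-k^2v^2\xi)$ and $\pi^r{}_x$ by $-k\Omega(\xi'+L\xi)$. The combination $k\pi^r{}_r-H\pi^r{}_x$ therefore shifts by $k\Omega\Delta\,\xi$. Since $\Delta>0$, a unique $\xi$ sets it to zero, and we may write
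\begin{equation}
\pi^r{}_r=H\Omega\tau,\qquad \pi^r{}_x=k\Omega\tau .
\end{equation}
All three gauge parameters have now been fixed algebraically, so the remaining variables are gauge invariant. The potential \eqref{symp} becomes $P\cdot\delta Q$, with
\begin{equation}
P_f=\pi_\phi+\Omega\phi'\tau,\qquad P_r=-A_r-A\tau,\qquad P_x=-A_x .
\end{equation}
With the help of \eqref{bgeq}, the constraints \eqref{mom} give
\begin{equation}
\frac{\pi_T}{d}=(\Omega\tau)'+\frac{\Xi}{2H},\qquad \pi^x{}_x-\frac{\pi_T}{d}=\Sigma ,
\end{equation}
where $\Xi$ and $\Sigma$ are defined in \eqref{Sigma}.

The gravitational part of $N\mathcal H_{\rm odd}$ is
\begin{equation}
\frac1\Omega\left[\frac{d}{d-1}\Sigma^2+\frac{d-1}{d}(\pi^r{}_r)^2-\frac2d\,\pi^r{}_r\pi_T+2v^2(\pi^r{}_x)^2\right].
\end{equation}
Using \eqref{bgeq} once more, its last three terms equal
\begin{equation}
-(H\Omega\tau^2)'-\frac\Omega2\left(\phi'^2+WA^2\right)\tau^2+\tau\left(\phi'P_f+E'P_r\right).
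\end{equation}
Apart from the total derivative, these cancel the $\tau$-dependent terms in
\begin{equation}
\frac{\pi_\phi^2}{2\Omega}+\frac{\Omega W}{2}A_r^2=\frac{(P_f-\Omega\phi'\tau)^2}{2\Omega}+\frac{\Omega W}{2}(P_r+A\tau)^2 .
\end{equation}
Adding the $A_x^2$ and $F_{xr}^2$ terms gives \eqref{K}.

\section{Finding master variables}\label{app:master}

The only fields that carry radial derivatives in $\KK$ and $\UU$ are $\psi,f,e_r$ and $P_x$. Define the principal parts by dropping every term in which one of these four appears undifferentiated. They are quadratic forms in
\begin{equation}
\mathbf U=(\psi',f',e_r',-e_x),\qquad \mathbf V=(\tau,P_f,P_r,P_x').
\end{equation}
At this level $ks=-Ha$ and $2\Omega\Delta a=-\psi'-kAe_x$, and the term $E'P_x$ drops out of $\Sigma$. From \eqref{Uexact} and \eqref{K}, the principal parts are $\frac12\sum_iu_i^2/\mu_i$ and $\frac12\sum_i\mu_iw_i^2$, where
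\begin{equation}
\begin{split}
u_i&=\left(2Ha,\ \ f'-\phi'a,\ \ e_r'+ke_x-E'a,\ \ HEa/k-e_x\right),\\
w_i&=\left(\Sigma,\ P_f,\ P_r,\ F_{xr}\right),\qquad
\mu_i=\left(\frac{2d}{(d-1)\Omega},\ \frac1\Omega,\ \Omega W,\ \frac{\Omega Z}{C}\right).
\end{split}
\end{equation}
Direct substitution gives $\sum_iu_iw_i=\mathbf U\cdot\mathbf V$. The linear maps $\mathbf U\mapsto u_i$ and $\mathbf V\mapsto w_i$ are thus inverse transposes of each other. The principal parts of $\KK$ and $\UU$ are therefore $\frac12\mathbf V^T\mathsf K\mathbf V$ and $\frac12\mathbf U^T\mathsf K^{-1}\mathbf U$, for a single positive definite matrix $\mathsf K$. This gives the large $\rho$ behaviour used in Section \ref{sec:inst}.

Split $\mathsf K$ into blocks of sizes $3+1$. Let $\mathbf c=\mathsf K_{11}^{-1}\mathsf K_{12}$, $g=\mathsf K_{22}-\mathsf K_{21}\mathbf c>0$ and $X_e=(\psi,f,e_r)$. In the action
\begin{equation}
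\int dt\left[\int dr\left(\tau\dot\psi+P_f\dot f+P_r\dot e_r-e_x\dot P_x\right)-\KK-\UU\right],
\end{equation}
the fields $\tau,P_f,P_r,e_x$ are auxiliary. Eliminating them gives the Lagrangian
\begin{equation}
\frac12\left(\dot X_e^T\mathsf K_{11}^{-1}\dot X_e-X_e'^T\mathsf K_{11}^{-1}X_e'\right)+\frac g2\left(\dot P_x^2-P_x'^2\right)+\mathbf c^T\left(X_e'\dot P_x-\dot X_eP_x'\right)+\dots,
\end{equation}
where the dots contain at most one derivative. After an integration by parts, so does the term with $\mathbf c$. On any background, the four master fields therefore obey wave equations with principal part $-\partial_t^2+\partial_r^2$.

On \eqref{eta} the action is homogeneous under a common rescaling of $t$ and $r$. We multiply each field by a power of $r$ and apply a constant matrix, so that the kinetic matrix becomes the identity. Terms with one derivative then scale as $1/r$, and terms with none as $1/r^2$. The symmetric parts of the former can be integrated by parts. What remains is
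\begin{equation}
\frac12\dot X^2-\frac12(\nabla X)^2+\frac{X^T\mathsf B\dot X}{2r}-\frac{X^T\mathsf MX}{2r^2},
\end{equation}
whose equation of motion is \eqref{master}. Time reversal forces $\mathsf R$ and $\mathsf M$ to be block diagonal and $\mathsf B$ to be block off-diagonal.

\end{document}
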